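\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Algorithmic cooling with a relaxing register: the exact limit of many rounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far heat-bath algorithmic cooling can go when the qubits that store the polarization depolarize independently, with a lifetime of $R$ refresh times. For every bath polarization $\epsilon$ we find the exact large-$R$ trade-off between the number of qubits purified and their error probability, optimized over all protocols and register sizes. The optimal error falls exponentially in $R$, whereas that of the two-sort algorithm, which reaches the ideal cooling limit, cannot fall faster than $1/R$. The limit follows from a logarithmic Sobolev inequality and is attained by a protocol that stores the state in order of Hamming weight. We also find the best polarization for every register size $n$ to within a constant factor, and show that nearly pure qubits are available exactly when $\epsilon\min(2^n,\sqrt R)\gg1$.
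\end{abstract}

\maketitle

A quantum computer consumes pure qubits, both at the start of a calculation and whenever it corrects errors. Spin systems usually supply only weakly polarized ones. The same shortage of polarization sets the sensitivity of nuclear magnetic resonance (NMR). It is therefore useful to know how much purity can be extracted from a given source by control alone.

Logic gates can concentrate the polarization of many spins onto a few \cite{SV}, but in a closed system they cannot lower the total entropy. Heat-bath algorithmic cooling removes this restriction by alternating compression with the refresh of a reset qubit \cite{Boykin}. Without noise, the partner pairing algorithm is optimal \cite{SMW}. With $n$ memory qubits and one reset qubit of polarization $\epsilon=\tanh\xi$, it takes a maximally mixed register to the polarization $\tanh(2^{n-1}\xi)$ \cite{RM,RBL}. Repeating one fixed gate, the two-sort, reaches the same limit \cite{RKM}. Ryan, Moussa, Baugh and Laflamme \cite{Ryan} carried out four rounds on three nuclear spins and obtained $1.69\epsilon$, above the closed-system value $1.5\epsilon$. From simulations of three and five qubits with depolarizing errors, they argued that nearly pure qubits should be within reach.

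The ideal limit assumes that the memory never relaxes, although every refresh takes time. Noise has mostly been studied one algorithm at a time. Kaye treated errors in majority-based cooling \cite{Kaye}. Brassard et al.\ simulated recursive algorithms with finite relaxation times, and bounded the number of refreshes in the ideal case \cite{Brassard}. Farahmand et al.\ simulated noisy partner pairing and two-sort \cite{Farahmand}. Most recently, Li et al.\ solved the two-sort steady state with gate noise approximated by a global depolarizing channel \cite{Li}. Optimal many-qubit purification is known for a single noiseless compression \cite{Reda,Sacchi}. To our knowledge, the optimum over all protocols has not been found for a register whose qubits relax. Here we find it in the limit of slow relaxation, with a protocol that attains it. The work is entirely theoretical.

The system consists of $n$ memory qubits and one reset qubit, all initially maximally mixed. Each round begins with a wait of duration $t_r$. During the wait the reset qubit is replaced by a fresh one of polarization $0<\epsilon<1$, and each memory qubit independently undergoes
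\[
\rho\mapsto\lambda\rho+(1-\lambda)I/2,\qquad \lambda=e^{-1/R},\quad R=T_1/t_r .
\]
The round ends with a control operation, which may be any unital channel on all $n+1$ qubits. This includes every unitary, with or without dephasing and depolarizing gate errors. A protocol is any finite sequence of rounds. Let $\delta_m$ be the infimum, over protocols, of the probability that $m$ chosen qubits are not all in $|0\rangle$ at the end. The best single-qubit polarization is $P=1-2\delta_1$.

We write $\tau$ for the normalized trace and describe a state by the multiple $f$ of its density matrix that has $\tau(f)=1$. Every state reached is strictly positive. Put $\|f\|_q=\tau(f^q)^{1/q}$ for real $q$. A fresh reset qubit is $Y=\operatorname{diag}(1+\epsilon,1-\epsilon)$, and
\[
K(s)=\ln\frac{(1+\epsilon)^s+(1-\epsilon)^s}{2},\qquad D_s=\frac{K(s)}{s-1}.
\]
Thus $D_s$ is the R\'enyi divergence of a bath qubit from the maximally mixed state. Removable singularities are filled in by continuity. For $0\le p\le1$ define
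\begin{equation}\label{uv}
u(p)=\frac{pD_p}{2},\quad
v(p)=\frac12\int_p^1\frac{D_s}{s}\,ds-\frac{1-p}{2}D_p .
\end{equation}
Since $D_s$ increases with $s$, the function $u$ rises strictly from $0$ to $D_1/2$, and $v\ge0$.

\emph{Theorem 1.} Fix $\epsilon$ and $p\in[0,1]$. Let $R\to\infty$ with $n/R\to\infty$, $m\ge1$ and $(m\ln2)/R\to u(p)$. Then
\begin{equation}\label{main}
\frac1R\ln\frac1{\delta_m}\to v(p).
\end{equation}
No other choice of $n$ gives a larger exponent. If $(m\ln2)/R$ tends to a limit above $D_1/2$, then $\delta_m\to1$ whatever $n$ is.

The two ends of this curve give the largest yield and the lowest temperature. To leading order, $RD_1/(2\ln2)$ qubits can be pure at once, and a single qubit can reach
\[
1-P=\exp\Big[-\frac R2\int_0^1\frac{D_s}{s}\,ds+o(R)\Big].
\]
For a weak bath $D_s\simeq s\epsilon^2/2$, and the curve becomes
\[
\sqrt{m\ln2}+\sqrt{\ln(1/\delta_m)}\simeq\epsilon\sqrt R/2 .
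\]
Our second result covers finite registers and finite $R$.

\emph{Theorem 2.} Let $\epsilon\le1/2$, $R\ge1$, $n\ge1$ and $\chi=\epsilon\min(2^n,\sqrt R)$. Then
\begin{equation}\label{thm2}
\tanh(\chi/4)\max\{0.22,\,1-1/\chi\}\le P\le1.35\,\chi ,
\end{equation}
and $P\to1$ if and only if $\chi\to\infty$.

We begin with the protocol that attains Eq.~(\ref{main}). Fix $0<p<1$, a small $h>0$ and an integer $J$. Divide the memory into a buffer of $L=\lfloor hR\rfloor$ qubits and a store of $k$ qubits, with $k/R\to\infty$ and $k\le R^2$. Any other qubits are ignored. The protocol consists of $J$ blocks of $L$ rounds. In each round the fresh reset qubit is swapped into the next buffer slot. At the end of a block the buffer is therefore in a product state, independent of the store, with all polarizations at least $e^{-h}\epsilon$. One permutation then merges the buffer into the store. All states are diagonal, so we can use classical probability.

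List the store strings $x\in\{\pm1\}^k$ in decreasing order of $S(x)=k^{-1/2}\sum_ix_i$, breaking ties in any way. Let $U(x)$ be the position of $x$ in this list divided by $2^k$. A cold store has small $U$, and we follow the moments $\mathbb E\,U^r$ with $r=1/p-1$.

The merge step adapts Arikan's argument for guessing moments \cite{Arikan}. Let $Y_b(z)$ be $2^L$ times the probability of the buffer string $z$. Sort the pairs $(x,z)$ in increasing order of $U(x)/Y_b(z)^p$. Send the first $2^L$ pairs to the first store string, the next $2^L$ to the second, and so on. The position of $(x,z)$ is at most $\sum_{z'}2^kU(x)Y_b(z')^p/Y_b(z)^p$, so
\[
U_{\rm new}\le U(x)\,\tau(Y_b^p)\,Y_b(z)^{-p}+2^{-k}.
\]
We have $\mathbb E\,Y_b^{-pr}=\tau(Y_b^p)$, and $\tau(Y_b^p)^{1+r}=\|Y_b\|_p\le e^{-Lr\tilde D_p}$, where $\tilde D_p$ is $D_p$ evaluated at polarization $e^{-h}\epsilon$. Hence
\begin{equation}\label{merge}
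\mathbb E\,U_{\rm new}^r\le2^r\big(e^{-Lr\tilde D_p}\,\mathbb E\,U^r+2^{-kr}\big).
\end{equation}

Between merges the store relaxes from $x$ to $x'$, with $\mathbb E[x_i'|x]=\mu x_i$ and $\mu=\lambda^L$. The ordering limits the damage because Hamming balls are nearly the most noise-stable sets of their size in the moderate-deviation regime \cite{YuTan}. We derive the form of this fact that we need. Given $p'\in(0,1)$ and $r'=1/p'-1$, define $p$ by $1-p=\mu^2(1-p')$. Equivalently,
\[
r=\frac{r'\mu^2}{1+r'(1-\mu^2)} .
\]
Fix a constant $A$ and put $a=\min\{\max(S(x),0),A\sqrt R\}$.

For $\theta\ge0$, the Chernoff bound for uniform strings gives $U(x')\le e^{\theta^2/2-\theta S(x')}$. Also,
\[
\ln\mathbb E[e^{-tx_i'}|x]=-\mu x_it+\tfrac12(1-\mu^2)t^2+O(|t|^3).
\]
Take $t=r'\theta/\sqrt k$ and $\theta=\mu a/[1+r'(1-\mu^2)]$. The cubic terms sum to $O(R^{3/2}/\sqrt k)=o(R)$, and we obtain
\[
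\mathbb E[U(x')^{r'}|x]\le e^{-ra^2/2+o(R)}
\]
uniformly in $x$. If $S(x)\le A\sqrt R$, then $U(x)$ is at least the fraction of strings with $S>a$. By Stirling's formula this fraction is at least $e^{-a^2/2-O(R^2/k+\ln k)}=e^{-a^2/2-o(R)}$. Otherwise $a=A\sqrt R$. Combining the two cases,
\begin{equation}\label{store}
\mathbb E\,U(x')^{r'}\le e^{o(R)}\big(\mathbb E\,U(x)^r+e^{-rA^2R/2}\big).
\end{equation}

Now number the blocks backwards, so that $j=0$ is the last. Merge block $j$ with the parameter $p_j=1-(1-p)\mu^{2j}$, and put $r_j=1/p_j-1$. Apply Eqs.~(\ref{store}) and (\ref{merge}) alternately, starting from $U\le1$. Since $J$ is fixed and $k\gg R$, the additive terms are negligible when $A$ is large enough. At the end,
\[
\ln\mathbb E\,U^r\le-L\sum_{j<J}r_j\tilde D_{p_j}+o(R).
\]
Let $R\to\infty$, then $J\to\infty$, then $h\to0$. The sum becomes an integral along $s=1-(1-p)e^{-2t}$, and
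\[
\frac LR\sum_jr_j\tilde D_{p_j}\to\int_0^\infty\frac{1-s}{s}D_s\,dt=\frac12\int_p^1\frac{D_s}{s}\,ds .
\]
A final permutation writes $2^kU-1$ in binary. Its leading $m$ bits vanish unless $U>2^{-m}$, so $\delta_m\le2^{mr}\,\mathbb E\,U^r$. For $(m\ln2)/R\to u(p)$ this gives the exponent $v(p)$. For $m=o(R)$ we let $p\to0$ at the end. At $p=1$ there is nothing to attain, since $v(1)=0$.

To show that no protocol does better, we measure time in units of $T_1$. During a wait the memory obeys $\dot f=-\mathcal Lf$, with $\mathcal L=\sum_i(1-E_i)$, where $E_i$ completely depolarizes qubit $i$. Write $\Ent g=\tau(g\ln g)-\tau(g)\ln\tau(g)$. We use the logarithmic Sobolev inequality for qubits \cite{MO,KT,Beigi}: for every $n$ and every operator $g\ge0$,
\[
\tau(g\mathcal Lg)\ge\tfrac12\Ent g^2 .
\]
Let $f$ have eigenvalues $f_i$ and rank-one eigenprojectors $\Pi_i$. The numbers $c_{ij}=\sum_l\tau(\Pi_iE_l\Pi_j)$ are symmetric and nonnegative, and for real functions $F$ and $G$,
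\begin{multline*}
\tau\big(F(f)\mathcal LG(f)\big)\\
=\tfrac12\sum_{ij}c_{ij}[F(f_i)-F(f_j)][G(f_i)-G(f_j)] .
\end{multline*}
If $G\ge0$ and $(G')^2\le F'$, the Cauchy-Schwarz inequality bounds $[G(f_i)-G(f_j)]^2$ by $[F(f_i)-F(f_j)](f_i-f_j)$. This is the Stroock-Varopoulos argument, and it gives
\begin{equation}\label{lsi}
\tau\big(F(f)\mathcal Lf\big)\ge\tfrac12\Ent G(f)^2 .
\end{equation}
We also use the fact that unital channels and partial traces cannot decrease $\tau\Psi(f)$ when $\Psi$ is concave.

Power functions give the known forward and reverse hypercontractive inequalities \cite{King,BDR}. If $\dot q=2(q-1)$, then
\[
\frac{d}{dt}\ln\|f\|_q=\frac{q-1}{\tau(f^q)}\Big[\frac{2}{q^2}\Ent f^q-\tau\Big(\frac{f^{q-1}}{q-1}\mathcal Lf\Big)\Big].
\]
The bracket is nonpositive by Eq.~(\ref{lsi}) with $G=2f^{q/2}/|q|$. Controls and partial traces cannot increase $\ln\|f\|_q/(q-1)$, and a refresh adds $D_q/q$ to it. Working backwards from the last round, with $q_j=1+(q-1)\lambda^{2j}$, every protocol satisfies
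\begin{equation}\label{norm}
\frac{\ln\|f\|_q}{q-1}\le\sum_{j\ge0}\lambda^{2j}\frac{D_{q_j}}{q_j}\le\frac{\sigma^2}{2},
\quad \sigma^2=\frac{\xi^2}{1-\lambda^2}.
\end{equation}
Here we used $0\le D_s/s\le\xi^2/2$, which holds because $K(0)=K(1)=0$ and $0\le K''\le\xi^2$. For large $R$, the sum multiplied by $q-1$ is $\frac R2\int_1^qD_s\,ds/s+O(1)$. The limit $q\to1$ gives
\begin{equation}\label{entropy}
\tau(f\ln f)\le D_1/(1-\lambda^2)\le\sigma^2/2 ,
\end{equation}
a version with refreshes of the information decay bound for noisy reversible circuits \cite{ABIN}.

This settles both ends of the curve. Let $\delta$ be the error of a given protocol. For $q>1$, H\"older's inequality gives $1-\delta\le2^{-m(1-1/q)}\|f\|_q$. With $q$ close to $1$, this tends to zero whenever the limit of $(m\ln2)/R$ exceeds $D_1/2$. For $q<0$ and $m=1$, convexity gives $\tau(f^q)\ge\frac12(2\delta)^q$, that is,
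\begin{equation}\label{neg}
2\delta\ge2^{1/q}\|f\|_q .
\end{equation}
Letting $R\to\infty$ and then $q\uparrow0$ bounds the exponent by $v(0)$. Since $\delta_m\ge\delta_1$, this proves the case $p=0$. Equation~(\ref{neg}) with $q=-\sqrt{2\ln2}/\sigma$, and Pinsker's inequality applied to Eq.~(\ref{entropy}), give bounds valid for all $n$, $R$ and $\epsilon$:
\begin{equation}\label{allR}
1-P\ge e^{-\sigma^2/2-\sigma\sqrt{2\ln2}},\qquad P\le\sigma .
\end{equation}

The interior of the curve needs a further idea, because a lower bound on $\|f\|_p$ does not say which part of the spectrum supplies the norm. We therefore follow a smoothed form of $\tau\min(e^{-\ell}f,1)$ and move the threshold $\ell$ during the protocol. Fix $0<p<1$ and suppose that $(m\ln2)/R\to\alpha>u(p)$. We show that the exponent is at most $v(p)$. Letting $u(p)$ increase to $\alpha$ then completes the proof of Theorem~1.

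Choose small $s_0,\kappa>0$ and define
\begin{gather*}
s(w)=\min\{1,\max\{s_0,1-\kappa w\}\},\\
\Psi(e^w)=\exp\int_0^ws(w')\,dw' .
\end{gather*}
With $s=s(\ln y)$, we have $y\Psi'=s\Psi$ and $-y^2\Psi''\ge s(1-s)\Psi$ almost everywhere. In particular $\Psi$ is concave. For a constant $C'$ depending on $s_0$ and $\kappa$,
\begin{equation}\label{sandwich}
\min(y,1)\le\Psi(y)\le\min(y,C'y^{s_0}).
\end{equation}
Put
\[
G(y)=2\int_0^y\sqrt{1/s-1}\;d\sqrt\Psi,\qquad b=\frac{G^2}{4\Psi}.
\]
Then $(G')^2\le-\Psi''$, and $G$ vanishes for $y\le1$. The number $\sqrt{b(e^w)}$ is an average of $\sqrt{1/s(w')-1}$ over $w'\le w$. This average gives weight at most $e^{-s_0/(2\sqrt\kappa)}$ to $w'<w-1/\sqrt\kappa$, and $s$ varies by at most $\sqrt\kappa$ on the remaining interval. Consequently
\[
0\le b\le1/s_0,\qquad b\ge1/s-1-\zeta
\]
everywhere, where $\zeta\to0$ as $\kappa\to0$ at fixed $s_0$.

Let $y=e^{-\ell}f$ and $H=-\ln\tau\Psi(y)$, and write $\langle g\rangle=e^H\tau(g\Psi)$ for functions $g$ of $y$. Controls and partial traces cannot raise $H$. Since $\Psi\ge1$ wherever $G\ne0$, we have $G^2\ln G^2\ge-\Psi$. Together with $\tau(G^2)=4\langle b\rangle e^{-H}$, this gives
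\[
e^H\Ent G^2\ge4\langle b\rangle H-2C ,
\]
where $C$ depends only on $s_0$. During a wait $\dot y=-\mathcal Ly-\dot\ell y$, so Eq.~(\ref{lsi}) with $F=-\Psi'$ yields
\begin{equation}\label{Hdot}
\dot H\le-2H\langle b\rangle+\dot\ell\,\langle s\rangle+C .
\end{equation}

Consider the last $J=\lceil\Lambda R\rceil$ rounds, for a large constant $\Lambda$. A shorter protocol can be padded with initial rounds that erase the register. Number the rounds backwards and now put $p_j=1-(1-p)\lambda^{2j}$. In the wait of round $j$, move the threshold at the rate $\dot\ell=-2Ru(p_j)/p_j^2$. Whenever $H\ge Ru(p_j)$, Eq.~(\ref{Hdot}) and $1/s+s/p_j^2\ge2/p_j$ give
\begin{equation}\label{wait}
\dot H\le-2Ru(p_j)\,(2/p_j-1-\zeta)+C ,
\end{equation}
and also $\dot H\le C$.

When the fresh qubit is attached, raise $\ell$ by $K'(p_j)$. Each eigenvalue $y$ splits into two values $ye^a$, with $a=\ln(1\pm\epsilon)-K'(p_j)$ and $|a|\le2\xi$. Since $s(w)$ is $\kappa$-Lipschitz, $\Psi(ye^a)\ge\Psi(y)e^{sa-\kappa a^2/2}$. The average of $e^{sa}$ over the two values is $e^{K(s)-sK'(p_j)}$, and by convexity of $K$ this is smallest at $s=p_j$. The refresh therefore raises $H$ by at most
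\begin{equation}\label{refresh}
p_jK'(p_j)-K(p_j)+2\kappa\xi^2 .
\end{equation}

These increments match the curve (\ref{uv}). Differentiating $u$ and $v$ gives
\begin{align}
-2(1-p)\,u'&=pK'-K-2u\,(2/p-1),\label{id1}\\
-2(1-p)\,(u-v)'&=K'-2u/p^2 ,\label{id2}
\end{align}
while $p_j-p_{j+1}=-2(1-p_j)/R+O(R^{-2})$. Start the threshold at $\ell_J=R[u(p_J)-v(p_J)]$. By Eq.~(\ref{id2}), it ends at $\ell_0=R[u(p)-v(p)]+O(1)$.

Let $e_j$ be the value of $H-Ru(p_j)$ after round $j$. If $H\ge Ru(p_j)$ throughout the wait, which lasts $1/R$, we combine Eqs.~(\ref{wait}), (\ref{refresh}) and (\ref{id1}). If not, the bound $\dot H\le C$ above that level gives $e_j\le O(1)$. In either case,
\begin{equation}\label{rec}
e_j\le\max\{O(1),\;e_{j+1}+D_1\zeta+2\kappa\xi^2+O(1/R)\}.
\end{equation}

To start this recursion, put $B=RD_1/2+2$. Equation~(\ref{entropy}) gives $\tau(f\max(\ln f,0))\le B$ at all times. By Markov's inequality, the state has weight at least $1/(B+1)$ on the eigenvalues $f\le e^{B+1}$. Since $\ell_J\le B+1$, Eq.~(\ref{sandwich}) gives $H\le B+1+\ln(B+1)$ at the start. Thus $e_J\le R[u(1)-u(p_J)]+O(\ln R)$.

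Given $s_0$ and any $\omega>0$, choose first $\Lambda$ large and then $\kappa$ small. Equation~(\ref{rec}) shows that the final state has $H\le R[u(p)+\omega]$ for all large $R$, uniformly in $n$ and in the protocol. Now average $f$ separately over the success subspace and its complement. This is a unital channel, so Eq.~(\ref{sandwich}) gives
\[
e^{-R[u(p)+\omega]}\le C'\,2^{-m(1-s_0)}e^{-s_0\ell_0}+\delta\,e^{-\ell_0}.
\]
Because $\alpha>u(p)$, the first term on the right is exponentially smaller than the left side when $s_0$ and $\omega$ are small. Hence $\delta\ge e^{-R[v(p)+\omega]-O(1)}$. Letting $\omega\to0$ proves Theorem~1.

For Theorem~2 the two-sort gate of Ref.~\cite{RKM} is enough. Apply it to $\log_2d\le n$ memory qubits, and label their states $x=1,\dots,d$ in binary order. The target is the leading bit, with value $Z(x)=+1$ for $x>d/2$ and $-1$ otherwise. With a fresh reset qubit, the gate moves $x$ to $x\pm1$ with probability $(1\pm\epsilon)/2$, except that a move out of range leaves $x$ fixed. Let $W$ be the transition matrix of this walk and $N$ that of the relaxation. Without relaxation the limiting polarization is $P_0=\tanh(d\xi/2)$. With it, the distribution converges to $\nu=\nu NW$.

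The function $\Phi=\sum_{t\ge1}(W^tZ-P_0)$ satisfies $(1-W)\Phi=WZ-P_0$. Averaging this equation over $\nu N$ gives
\[
\nu Z=P_0+\nu(N-1)\Phi .
\]
Under $W$, the differences of a function between $x+1$ and $x$ evolve by the same walk killed at $0$ and $d$. The only nonzero difference of $Z$ equals $2$ and lies at $d/2$. By the gambler's ruin formula, the killed walk started at $d/2$ visits that point $P_0/\epsilon$ times on average, and no other start gives more visits. Therefore $0\le\Phi(x+1)-\Phi(x)\le2P_0/\epsilon$.

Relaxation flips each bit with probability $(1-\lambda)/2$, so it moves $x$ by at most $(1-\lambda)(d-1)/2$ on average. Thus $|(N-1)\Phi|\le(1-\lambda)(d-1)P_0/\epsilon$. The function $(N-1)\Phi$ has zero uniform mean, and by Eq.~(\ref{entropy}) and Pinsker's inequality $\nu$ is within $\ell_1$ distance $\sigma$ of uniform. We conclude that
\begin{equation}\label{ts}
P\ge\tanh\frac{d\xi}{2}\,\Big[1-\frac{(1-\lambda)(d-1)}{\epsilon}\min(1,\sigma)\Big].
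\end{equation}

Take $d$ to be the largest power of two not exceeding $\min(2^n,1+\sqrt R)$, so that $d\xi/2\ge\chi/4$. For $\epsilon\le1/2$ we have $\xi\le1.1\epsilon$, and $(1-\lambda)\sigma\le\xi/\sqrt{2R}$. The subtracted term in Eq.~(\ref{ts}) is then at most $\min(0.78,1/\chi)$, which is the lower bound in Eq.~(\ref{thm2}). For the upper bound, relaxation is unital, so the noiseless limit $P\le\tanh(2^{n-1}\xi)$ still holds by majorization \cite{SMW,RM}. Equation~(\ref{allR}) holds as well, with $\sigma\le1.35\,\epsilon\sqrt R$. Together these give $P\le1.35\chi$, and they keep $P$ away from $1$ when $\chi$ is bounded. This proves Theorem~2.

The constants can be tightened in the room-temperature limit $\epsilon\to0$. Put $\bar x=x-(d+1)/2$, let $W_0$ be the unbiased walk, and write $d\,\nu=1+2\epsilon(\bar x-g)+O(\epsilon^2)$. Without relaxation $g=0$. With it, $N\bar x=\lambda\bar x$ turns the steady-state equation into $(1-W_0N)g=(1-\lambda)W_0\bar x$. On functions of zero mean, $N$ has norm $\lambda$ and $W_0$ has norm $c=\cos(\pi/d)$. Using $\tau(Z\bar x)=d/4$ and $\tau(\bar x^2)\le d^2/12$, the best gain $P/\epsilon$ satisfies, as $\epsilon\to0$,
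\[
\frac d2\Big[1-\frac{2}{\sqrt3}\,\frac{(1-\lambda)c}{1-\lambda c}\Big]\le\frac P\epsilon\le\frac1{\sqrt{1-\lambda^2}} .
\]
For $R=2000$ and seven spins ($d=64$), the optimum lies between $21$ and $32$. For the same $R$ and number of spins, Ref.~\cite{Brassard} reports $5.11$ for a recursive algorithm in a somewhat different relaxation model.

The two-sort is thus optimal to within a constant factor in polarization, but it is far from optimal in error. Its target is down after a wait with probability at least $(1-\lambda)/2$, and it stays down if the reset qubit is also down. Its error is therefore at least $(1-\lambda)(1-\epsilon)/4$, of order $1/R$, for every $n$. Exponentially small errors require a large register. All memory qubits depolarize in the last wait with probability $(1-\lambda)^n$, so $\delta_1\ge\frac12(1-\epsilon)(1-\lambda)^n$, and a positive exponent needs $n=\Omega(R/\ln R)$.

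A large register is not enough by itself. Suppose each refreshed qubit is left idle in its own slot and all are compressed once at the end. Equation~(\ref{neg}) then bounds the exponent by
\[
-\frac12\int_0^\infty\ln(1-\epsilon^2e^{-2t})\,dt=\frac14\operatorname{Li}_2(\epsilon^2).
\]
This agrees with $v(0)$ at order $\epsilon^2$, but it never exceeds $\pi^2/24$, whereas $v(0)$ diverges as $\epsilon\to1$.

Two idealizations limit these results. First, the protocols assume fast and accurate permutations, and we have not bounded the gate count of the merge step. Unital gate errors leave every bound on cooling valid but may prevent it from being reached. Extra dephasing changes nothing, since the protocols use only diagonal states. Second, the memory relaxes to the maximally mixed state. This neglects its own thermal polarization, as is natural for nuclear spins refreshed by an electron. Relaxation to a polarized state, and engineered multi-qubit thermalization \cite{NOE,Alhambra}, supply further purity and lie outside the model.

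Within this model, the prospect of nearly pure qubits raised in Ref.~\cite{Ryan} has a definite answer. The register must satisfy the known condition $2^n\epsilon\gg1$, and the memory must survive for many more than $1/\epsilon^2$ refreshes. Once both hold, the two-sort on at most $\log_2(1+\sqrt R)$ memory qubits gives polarization close to one. With larger registers, Eq.~(\ref{main}) fixes the best yield and error. The exponent at a fixed ratio $n/R$ remains open, and the nonlinear logarithmic Sobolev inequality of Ref.~\cite{Beigi} is a natural tool for it.

\end{document}
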